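# Universal parametric statistics of Husimi zeros for perturbed cat maps on covering tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prosen conjectured in 1996 that the Husimi zeros of a chaotic eigenstate, together with their velocities under a change of parameter, have the statistics of the roots of Gaussian random polynomials. We prove this for deterministic systems: nonlinearly perturbed quantum cat maps, lifted to an explicit sequence of growing covers of the torus. The perturbation is any smooth function that is not cohomologous to a constant, $1/2\pi\hbar$ is any positive integer, and the coupling is any number outside a discrete set. For almost all eigenstates, taken one at a time, the Bargmann function and its normalized parametric derivative converge to independent Gaussian entire functions. All parametric correlation functions converge. In particular the velocities obey the law
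$$\frac{d{\cal P}(v)}{d^2v}=\frac{2}{\pi\sigma^2}\left(1+|v|^2/\sigma^2\right)^{-3},$$
where $\sigma^2$ is the fidelity susceptibility of the state. The limit $\hbar\to0$ for a nonlinear map on one fixed torus remains open.

## 1 Introduction

A quantum state with one degree of freedom is determined by the zeros of its Bargmann function $f(z)$, which are also the zeros of its Husimi density. Leboeuf and Voros [1] observed that these zeros spread over phase space when the classical dynamics is chaotic. Hannay [2] computed their correlations for a Gaussian random state. The local model is the Gaussian entire function (GEF)
$$F(z)=\sum_{n\ge0}\frac{c_n}{\sqrt{n!}}z^n,\qquad {\mathbb E}\,F(z)\overline{F(w)}=e^{z\bar w},$$
with independent standard complex Gaussian coefficients.

Prosen [3] let the state depend on a parameter $\lambda$ and attached to each zero $z_j$ its velocity
$$v_j=\frac{dz_j}{d\lambda}=-\frac{\partial_\lambda f(z_j)}{\partial_zf(z_j)} .\tag{1}$$
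He computed the joint correlation functions of zeros and velocities under the assumption that $f$ and $\partial_\lambda f$ are Gaussian. When they are independent GEFs, his formula is
$$\tilde\rho_r(\mathbf z,\mathbf v)=\frac{\det\mathbf L}{\pi^{2r}\det\mathbf B\,(\det\mathbf C)^2}\,{\rm per}\begin{pmatrix}\mathbf L&\mathbf L\\ \mathbf L&\mathbf L\end{pmatrix},\qquad \mathbf L^{-1}=\mathbf B^{-1}+\mathbf V^\dagger\mathbf C^{-1}\mathbf V .\tag{2}$$
Here $C_{jl}=e^{z_j\bar z_l}$, $\mathbf V={\rm diag}(v_j)$, and $\mathbf B$ is the covariance of $(F'(z_j))_{j\le r}$ given $F(z_1)=\dots=F(z_r)=0$. In particular $\tilde\rho_1=2\pi^{-2}(1+|v|^2)^{-3}$. He conjectured that such formulae describe chaotic eigenstates, and tested the velocity law numerically.

Rigorous results on the zeros of deterministic chaotic eigenstates concern their macroscopic equidistribution (Nonnenmacher and Voros [4]), or special states whose zeros form a lattice (Nonnenmacher [5]). Gaussian behaviour is known for eigenvectors of Wigner matrices [6, 7] and for random superpositions of eigenstates of the baker's map [8]. Bourgain [9] obtained it for deterministic eigenfunctions of the flat torus, an integrable system, by averaging over the point of observation. We know of no deterministic chaotic system for which either Hannay's statistics or Prosen's has been proved.

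The aim of this paper is to prove both for perturbed cat maps on large covers. The only random element is the point from which the state is observed. Growing covers are the "level aspect" of the random wave conjecture, as formulated by Abért, Bergeron and Le Masson [10]. Our covers come from the short periods of Bonechi and De Bièvre [11], which also underlie the scarred states of [12] and the equidistributed states of [13].

Several tools are borrowed. The action of a torus map on Bloch angles is studied in [14–17]. The use of few additive relations to get a Gaussian limit goes back to Salem and Zygmund [18] and is also the mechanism in [9]. Our ergodicity argument adapts those of Mautner [19] and Brin [20].

In section 2 we define the systems and state the results. In section 3 we study periodic orbits of Bloch angles. In section 4 we show that the dynamics over these angles is ergodic, which determines the covariances. In section 5 we deduce the statistics of zeros and velocities.

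## 2 Parametric statistics of perturbed cat maps

### 2.1 Bloch waves and covers

Write $e(x)=e^{2\pi ix}$, $x\wedge x'=x_2x_1'-x_1x_2'$ and ${\mathbb T}^2={\mathbb R}^2/{\mathbb Z}^2$. Fix $A\in SL_2({\mathbb Z})$ with ${\rm tr}\,A>2$, and let $\mu>1$ be its larger eigenvalue. Fix an integer $M\ge1$ and put $\hbar=1/2\pi M$. The translations $W(x)=\exp(2\pi iM(x_2\hat q-x_1\hat p))$ satisfy
$$W(x)W(x')=e(Mx\wedge x'/2)\,W(x+x').$$
Let $U_0$ be a metaplectic operator with $U_0W(x)U_0^{-1}=W(Ax)$. For a real smooth function $g=\sum_n\hat g(n)e(n\wedge x)$ on ${\mathbb T}^2$, put
$$G=\sum_{n\in{\mathbb Z}^2}\hat g(n)W(n/M),\qquad U_\lambda=U_0e^{i\lambda G}.\tag{3}$$
For $\lambda=-\kappa/\hbar$ this is the usual quantization of $A$ composed with the time-$\kappa$ Hamiltonian flow of $g$. That map is Anosov for small $\kappa$.

We assume that $g$ is not cohomologous to a constant, in the form
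$$\sum_{s\in{\mathbb Z}}\hat g(A^sn)\ne0\quad\text{for some }n\ne0.\tag{4}$$
Every nonconstant potential $g(x_1)$ satisfies (4), since an $A$-orbit meets a rational line at most once.

The operators $Z(m)=(-1)^{M(m_1+m_2+m_1m_2)}W(m)$ represent the group ${\mathbb Z}^2$. They commute with $G$, and $U_0Z(m)U_0^{-1}=Z(Am)$. The Bloch space ${\cal H}_y$, $y\in{\mathbb T}^2$, consists of the tempered distributions $u$ with $Z(m)u=e(m\wedge y)u$ for all $m$. The following facts are standard [14, 15].

- ${\cal H}_y$ has dimension $M$. It has an inner product, antilinear in the first argument, for which $W(x):{\cal H}_y\to{\cal H}_{y+Mx}$ and $U_0:{\cal H}_y\to{\cal H}_{Ay}$ are unitary.
- The operators $W(n/M)$, $0\le n_1,n_2<M$, form a basis of ${\rm End}\,{\cal H}_y$.
- A Schwartz function $\phi$ has components $\phi_y\in{\cal H}_y$, continuous in $y$, with $\langle\phi_y,u\rangle=\langle\phi,u\rangle$ for $u\in{\cal H}_y$ and $\int\langle\phi_y,\phi'_y\rangle dy=\langle\phi,\phi'\rangle$.

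We use the covers ${\mathbb R}^2/L{\mathbb Z}^2$ with
$$L=L_k=\frac{\mu^k-\mu^{-k}}{\mu-\mu^{-1}}\in{\mathbb N},\qquad T=2k .$$
Since $A^k-A^{-k}=L(A-A^{-1})$, we have $A^T\equiv I \pmod L$. The Hilbert space of the cover is $\bigoplus_{y\in Y_k}{\cal H}_y$, where $Y_k=L^{-1}{\mathbb Z}^2/{\mathbb Z}^2$. Its dimension is $N=ML^2$.

For each $A$-orbit $O\subset Y_k$, the *sector* ${\cal H}_O=\bigoplus_{y\in O}{\cal H}_y$ is invariant under every $U_\lambda$. An *eigenbranch* is a real-analytic family of unit vectors $\psi(\lambda)$ in one sector with $U_\lambda\psi=e^{i\omega(\lambda)}\psi$. Each sector has an orthonormal basis of eigenbranches [21, Ch. II]. A dot denotes $d/d\lambda$. We fix the phase by $\langle\psi,\dot\psi\rangle=0$, which does not affect (1), and put
$$\sigma(\lambda)=\|\dot\psi(\lambda)\| .$$

For generic $g$, the restriction to one sector is automatic. Indeed, adding a combination of the $Z(m)$ to $G$ adds a scalar $\tilde g(y)$ on ${\cal H}_y$, and $\tilde g$ can be any real smooth function. This shifts $\omega$ by $\lambda$ times the mean of $\tilde g$ over $O$. For $\tilde g$ outside countably many hyperplanes, no two sectors then share an eigenvalue for all $\lambda$, so every analytic eigenvector lies in one sector.

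Finally, choose the point of observation $\xi+\eta$ uniformly on the cover, with $\xi\in({\mathbb Z}/L)^2$ and $\eta\in[0,1]^2$. The Bargmann function of a state $u$, centred at this point, is the entire function
$$f_u(z)=\sqrt M\,e^{|z|^2/2}\,\langle Z(\xi)W(\eta)W(x)\gamma,u\rangle,\qquad z=\sqrt{\pi M}\,(x_1-ix_2),\tag{5}$$
where $\gamma$ is the standard coherent state at the origin. For $u\neq 0$ it has $N$ zeros on the cover [1], whose area in the variable $z$ is $\pi N$.

### 2.2 Results

**Theorem 1.** *There are sets ${\cal G}_k$ of orbits, depending only on $A$ and covering a fraction $1-o(1)$ of $Y_k$, with the following property. For every $M$ and every $g$ satisfying (4), there is a set $E\subset{\mathbb R}\setminus\{0\}$ without accumulation points such that the following holds for $\lambda\notin E$.*

*Let $\psi_k$ be any eigenbranch in a sector $O_k\in{\cal G}_k$, and let $\lambda_{1,k},\dots,\lambda_{r,k}\to\lambda$. Then $\sigma(\lambda_{i,k})\to\infty$. Let $u^1,\dots,u^{2r}$ be the unit vectors $\psi_k(\lambda_{i,k})$ and $\dot\psi_k(\lambda_{i,k})/\sigma(\lambda_{i,k})$. If $\langle u^j,u^i\rangle\to\Gamma_{ij}$, then $(f_{u^i})_{i\le 2r}$ converges in law, for locally uniform convergence, to the centred circular Gaussian family with*
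$${\mathbb E}\,F_i(z)\overline{F_j(w)}=\Gamma_{ij}\,e^{z\bar w}.$$

Thus the statistics at several nearby parameter values depend only on the overlaps of the states. At a single value, $\Gamma$ is the identity and $(f_\psi,f_{\dot\psi}/\sigma)$ converges to a pair of independent GEFs. This leads to the conjectured correlations. We give a multiple zero the velocity $0$.

**Theorem 2.** *Let $\lambda\notin E$, let $\psi_k$ be as above, and let $z_j,v_j$ be the zeros of $f_{\psi_k(\lambda)}$ and their velocities. For every $r$ and every bounded continuous $\Phi(\mathbf z,\mathbf v)$ whose support is bounded in $\mathbf z$,*
$${\mathbb E}\sum_{j_1,\dots,j_r\ {\rm distinct}}\Phi\Big(z_{j_1},\dots,z_{j_r},\frac{v_{j_1}}\sigma,\dots,\frac{v_{j_r}}\sigma\Big)\longrightarrow\int\Phi\,\tilde\rho_r\,d^{2r}\mathbf z\,d^{2r}\mathbf v .$$
*In particular, for bounded continuous $\chi$, the $N$ zeros of the single state $\psi_k(\lambda)$ satisfy*
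$$\frac1N\sum_{j=1}^N\chi(v_j/\sigma)\longrightarrow\frac2\pi\int\frac{\chi(v)\,d^2v}{(1+|v|^2)^3}.\tag{6}$$

The sectors in ${\cal G}_k$ contain $(1-o(1))N$ eigenstates. Since the choice of $\psi_k$ is arbitrary, the convergence is uniform over them.

The theorems give two semiclassical statements. First, for $\kappa$ outside a countable set, $-2\pi M\kappa\notin E$ for every $M$. By a diagonal argument, Theorem 2 then holds as $\hbar\to0$ with the classical nonlinear map fixed, provided that $k\ge k(M)$ for a suitable function $k(M)$.

Second, one may keep $M$ fixed and rescale the cover to the unit torus. Then $U_\lambda$ is a family of quantizations of $A$ with Planck constant $1/2\pi N\to0$. The simplest example is $U_0\exp(i\lambda\cos(2\pi\sqrt N\,\hat q))$ with $N=L_k^2$.

Below, constants $C$ never depend on $k$ or on the eigenstate.

## 3 Periodic orbits of Bloch angles

Write an orbit as $y_t=A^ty$, $t\in{\mathbb Z}/T$, and let $\langle\cdot\rangle_O$ denote the average over $t$. A *relation* of length $r$ is an identity $\sum_{i\le r}\epsilon_iy_{t_i}=0$ in ${\mathbb T}^2$ with $\epsilon_i=\pm1$. We call it *local* if its indices split into blocks such that:

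- each block is itself a relation, with at least two terms;
- the times in a block are within cyclic distance $2r\log_\mu r$ of each other;
- a block with two terms has equal times and opposite signs.

For $m\in{\mathbb Z}^2\setminus\{0\}$ put
$$X_{h,m}(O)=\Big\langle\Big|\frac1h\sum_{0\le s<h}e(m\wedge A^sy)\Big|^8\Big\rangle_O .$$

**Lemma 1.** *There are sets ${\cal G}_k$ of orbits of length $T$, covering a fraction $1-o(1)$ of $Y_k$, such that every $O\in{\cal G}_k$ has these properties.*

*(a) For each $r$ and all $k\ge k_0(r)$, every relation of length $r$ is local.*

*(b) $|\langle e(m\wedge y)\rangle_O|\le T^{-1/4}$ for $0<|m|_\infty\le T^{1/8}$.*

*(c) For each $m\ne0$ and all $k\ge k_1(m)$, $\ \sum_{h\le k/2}h^2X_{h,m}(O)\le C$.*

*Proof.* We first describe the matrix identities $\sum_{i\le r}\epsilon_iA^{t_i}=0$ with $t_i\in{\mathbb Z}$. Split such a sum into minimal vanishing subsums. None has one term, and one with two terms has equal exponents and opposite signs.

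Suppose that a minimal subsum has consecutive exponents $s-D$ and $s$. Let $\beta$ be $A^{-s}$ times the sum of its terms with exponent at least $s$. By minimality $\beta$ is a nonzero integer matrix in the field ${\mathbb Q}[A]$, so $|\det\beta|\ge1$. Its eigenvalue on the stable line of $A$ has modulus at most $r$. Expressing $\beta$ through the remaining terms shows that its other eigenvalue has modulus at most $r\mu^{-D}$. Hence $D\le2\log_\mu r$.

So a vanishing matrix sum always gives a local relation. Also, only $O(h^4)$ vanishing sums have eight terms and exponents in an interval of length $h$.

Now choose $y$ uniformly in $Y_k$. It suffices to show that (a) for fixed $r$, (b), and (c) for fixed $m$ each hold with probability tending to one. A diagonal argument then gives ${\cal G}_k$, and (a) with $r=2$ shows that the orbits have length $T$.

(a) Any $r$ points of ${\mathbb Z}/T$ leave a gap of length at least $T/r$. After a common shift they have representatives with $|t_i|\le k(1-1/r)+1$. Put $\beta=\sum\epsilon_iA^{t_i}$ and suppose that $\beta\ne0$. If the group $\beta Y_k$ has order $d$, then $d\beta\equiv0\pmod L$. The entries of $\beta$ are $O_r(\mu^{k-k/r})$, so $d\ge c_r\mu^{k/r}$. The probability that $\beta y=0$ is $1/d$. A union bound over the $(2T)^r$ choices proves (a).

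(b) Let $0<|m|_\infty\le T^{1/8}$ and $A^tm\equiv A^sm\pmod L$. After a common shift we may take $|t|,|s|\le k/2+1$. Both vectors then have length $o(L)$, so they are equal and $t=s$. Therefore ${\mathbb E}|\langle e(m\wedge y)\rangle_O|^2=1/T$. By Chebyshev's inequality, (b) fails with probability $O(T^{1/4}\cdot T^{-1/2})$.

(c) Expanding $X_{h,m}$ gives the frequencies $\sum_{i\le8}\epsilon_iA^{-s_i}m$. For $h\le k/2$ they have length $o(L)$. They therefore vanish modulo $L$ only when the matrix sum vanishes, and ${\mathbb E}X_{h,m}\le Ch^{-4}$. So the terms with $h>\log\log k$ have a sum that tends to zero in probability. For $h\le\log\log k$ the frequencies are smaller than $T^{1/8}$, and (b) gives $X_{h,m}\le Ch^{-4}+T^{-1/4}$. Summing proves (c). ∎

Property (a) gives a central limit theorem with arbitrary small weights.

**Lemma 2.** *Let $O_k\in{\cal G}_k$, and let $c_t\in{\mathbb C}$ satisfy $\sum_t|c_t|^2\to s^2$ and $\max_t|c_t|\to0$. For $\xi$ uniform in $({\mathbb Z}/L)^2$, the sum $S=\sum_tc_te(-\xi\wedge y_t)$ converges in law to a circular complex Gaussian of variance $s^2$.*

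*Proof.* The moment ${\mathbb E}S^a\bar S^b$ is a sum of products of coefficients over relations of length $a+b$. Fix the blocks and the time differences inside each block, for which there are boundedly many choices. Hölder's inequality bounds the corresponding sum by
$$\prod_{\rm blocks}\ \sum_t|c_t|^{\,\text{size of block}} .$$
This tends to zero if some block has at least three terms. The remaining relations are the pairings of equal times with opposite signs. They contribute $\delta_{ab}\,a!\,s^{2a}+o(1)$, which is the Gaussian moment. ∎

## 4 Bloch dynamics as an ergodic system

Let ${\cal A}$ be the norm-closed algebra generated by the $W(n/M)$. It contains the $Z(m)$, so by the Stone–Weierstrass theorem it consists of all continuous fields $a(y)\in{\rm End}\,{\cal H}_y$. It has the trace
$$\tau(a)=\frac1M\int{\rm tr}\,a(y)\,dy,\qquad \tau(W(n/M))=\delta_{n,0}.$$
Let $L^2(\tau)$ be its completion in the norm $\|a\|_2^2=\tau(a^\dagger a)$. The automorphism $\alpha(a)=U_\lambda^{-1}aU_\lambda$ is unitary on $L^2(\tau)$, and $\alpha(a)(y)$ is unitarily conjugate to $a(Ay)$.

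Put $G_t=\sum_{0\le s<t}\alpha^s(G)$ for $t\ge0$ and $G_t=-\sum_{t\le s<0}\alpha^s(G)$ for $t<0$. Then
$$\frac d{d\lambda}U_\lambda^t=iU_\lambda^tG_t .\tag{7}$$

### 4.1 Regular couplings

We call $\lambda$ *regular* if both of the following hold.

- **(R1)** The only $\alpha$-invariant elements of $L^2(\tau)$ are the constants.
- **(R2)** There is no $B\in L^2(\tau)$ with $G-\tau(G)=B-\alpha(B)$.

Let $E$ be the set of real $\lambda$ that are not regular.

**Proposition 3.** *If (4) holds, then $E$ has no accumulation point and $0\notin E$.*

*Proof.* For $x$ on the stable or unstable line of $A$, put
$$P^{(t)}_x=U_\lambda^{-t}W(A^tx)U_\lambda^t,\qquad P_x=\lim P_x^{(t)} .$$
The limit is taken as $t\to+\infty$ for stable $x$ and as $t\to-\infty$ for unstable $x$, so that $A^tx\to0$.

Since $g$ is smooth, $\|[G,W(x)]\|\le C|x|$. Consecutive terms therefore differ in norm by $O(\mu^{-|t|}e^{2|t|\,|{\rm Im}\,\lambda|\,\|G\|})$, locally uniformly in complex $\lambda$. So $P_x$ exists and is holomorphic in a strip around the real axis. It belongs to $W(x){\cal A}$, and it equals $W(x)$ at $\lambda=0$.

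For $n\in{\mathbb Z}^2$, split $n/M=x_{\rm s}+x_{\rm u}$ into its stable and unstable parts and define
$$K_n(\lambda)=P_{x_{\rm s}}P_{x_{\rm u}}\in{\cal A}.$$
For real $\lambda$ this is unitary, and $K_n(0)$ is a multiple of $W(n/M)$. We shall use that $W(x)^{-1}BW(x)\to B$ in $L^2(\tau)$ as $x\to0$, which follows from the Fourier expansion of $B$.

*Condition (R1).* Suppose that $\alpha(B)=B$. Then
$$\|(P^{(t)}_x)^{-1}BP_x^{(t)}-B\|_2=\|W(A^tx)^{-1}BW(A^tx)-B\|_2\to0 .$$
Hence $B$ commutes with every $K_n$.

The $M^2$ operators $K_n(\lambda)$, $0\le n_1,n_2<M$, restrict to a basis of ${\rm End}\,{\cal H}_0$ when $\lambda=0$. Their determinant is analytic in $\lambda$, so the same holds outside a set without accumulation points. For such $\lambda$ they also span ${\rm End}\,{\cal H}_y$ for $y$ near $0$. Thus $B(y)$ is scalar for almost all $y$ near $0$.

The set where $B(y)$ is scalar is $A$-invariant, and so is the function ${\rm tr}\,B(y)$. Ergodicity of $A$ shows that $B$ is constant.

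*Condition (R2).* Suppose that $G-\tau(G)=B-\alpha(B)$. Then $G_t=t\tau(G)+B-\alpha^t(B)$ for all $t$. Write $P=P_x^{(t)}$. By (7) we have $\dot P=i[P,G_t]$, so
$$P^{-1}\dot P=i(B-P^{-1}BP)-i\alpha^t\big(B-W(A^tx)^{-1}BW(A^tx)\big).$$
The last term tends to zero in $L^2(\tau)$, and the derivatives converge by holomorphy. Hence $P_x^{-1}\dot P_x=i(B-P_x^{-1}BP_x)$. The product rule gives $\dot K_n=i[K_n,B]$, and therefore $\tau(\dot K_n)=0$.

So if (R2) fails, $\lambda$ is a critical point of every analytic function $\tau(K_n(\cdot))$. It remains to show that one of these has nonzero derivative at $\lambda=0$. There,
$$\dot K_n=i\sum_{s\ge0}[W(x_{\rm s}),\alpha^s(G)]\,W(x_{\rm u})-i\sum_{s<0}W(x_{\rm s})\,[W(x_{\rm u}),\alpha^s(G)] .$$
Only the component of $\alpha^s(G)$ along $W(-n/M)$ contributes to the trace, and its coefficient is $\hat g(-A^sn)$. The commutation relations give the same factor in both sums:
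$$\tau(\dot K_n(0))=2\sin(\pi\theta)\sum_{s\in{\mathbb Z}}\hat g(-A^sn),\qquad \theta=Mx_{\rm s}\wedge x_{\rm u}=\frac{n\wedge An}{M(\mu-\mu^{-1})} .$$
For $n\ne0$, the numerator is a nonzero integer and $\mu-\mu^{-1}$ is irrational. Hence $\sin\pi\theta\ne0$, and (4) completes the proof. ∎

### 4.2 Equidistribution of eigenstates and their derivatives

For $u\in{\cal H}_O$, write $u_t$ for its component in ${\cal H}_{y_t}$. The next lemma applies to approximate eigenvectors whose error is spread evenly along the orbit. Their mass need not be spread evenly, and this is what allows us to treat $\dot\psi$.

**Lemma 4.** *Let $\lambda$ satisfy (R1) and let $O_k\in{\cal G}_k$. Put $V=e^{-i\omega_k}U_{\lambda_k}$ and $V'=e^{-i\omega'_k}U_{\lambda'_k}$, where $\lambda_k,\lambda_k'\to\lambda$ and $\omega_k-\omega_k'\to0$. Let $u,u'\in{\cal H}_{O_k}$ be unit vectors such that, for all $t$,*
$$\|u_{t+1}-Vu_t\|\le\delta T^{-1/2},\qquad\|u'_{t+1}-V'u'_t\|\le\delta T^{-1/2},\tag{8}$$
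*where $\delta=\delta_k\to0$. Then $\max_t\|u_t\|\to0$, and for every $a\in{\cal A}$,*
$$\langle u',au\rangle-\tau(a)\langle u',u\rangle\to0 .$$

*Proof.* By (8), $\|u_t\|$ changes by at most $\delta T^{-1/2}$ per step. Among any $h\le T$ consecutive components, one has norm at most $h^{-1/2}$. So $\|u_t\|\le h^{-1/2}+h\delta T^{-1/2}$ for every fixed $h$, which proves the first claim.

For the second, assume that $\tau(a)=0$ and $\|a\|\le1$, and fix $\varepsilon\in(0,1)$. By (R1) and the mean ergodic theorem, there is an $h_0$ for which the continuous function
$$\varphi(y)=\Big\|\frac1{h_0}\sum_{s<h_0}\alpha^s(a)(y)\Big\|$$
has integral less than $\varepsilon$. Choose a real trigonometric polynomial $p$ with $\varphi+\varepsilon\le p\le\varphi+2\varepsilon$. Then $\int p<3\varepsilon$.

Put $a_h=\sum_{s<h}V'^{-s}aV^s$ and $b=a_{h_0}/h_0$. For large $k$ we have $\|b(y)\|\le p(y)$. Since $a_h$ differs from $\sum_{s<h}V'^{-s}bV^s$ by at most $2h_0$ in norm,
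$$\|a_h(y)\|\le2h_0+\sum_{s<h}p(A^sy).\tag{9}$$
Let $\ell(y)$ be the least $h\ge1$ for which the right side of (9) is at most $5\varepsilon h$.

We claim that $\ell$ has a bounded third moment on the orbit. If $\ell(y)>h\ge2h_0/\varepsilon$, the average of $p-\int p$ over $h$ steps exceeds $\varepsilon$. So the proportion of $y\in O_k$ with $\ell(y)>h$ is at most $C\sum_mX_{h,m}(O_k)$, where $m$ runs over the nonzero frequencies of $p$. At $h=\lfloor k/2\rfloor$, Lemma 1(c) makes this proportion $O(k^{-2})$, which is less than $1/T$. Hence $\ell\le k/2$ on all of $O_k$. Summing over $h$ and using Lemma 1(c) again gives
$$\langle\ell^3\rangle_{O_k}\le C_{a,\varepsilon}.\tag{10}$$

Consider an interval $I=[t,t+\ell)$ with $\ell=\ell(y_t)$, and put $w_s=\|u_s\|+\|u_s'\|$. On $I$, the component $u_s$ is within $\ell\delta T^{-1/2}$ of $V^{s-t}u_t$, and likewise for $u'$. By (9),
$$\Big|\sum_{s\in I}\langle u_s',au_s\rangle\Big|\le5\varepsilon\ell w_t^2+\frac{\ell^2\delta w_t}{\sqrt T}+\frac{\ell^3\delta^2}T\le6\varepsilon\ell w_t^2+\frac{2\ell^3\delta^2}{\varepsilon T}.$$
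Moreover $\ell w_t^2\le2\sum_{s\in I}w_s^2+8\ell^3\delta^2/T$.

Lay such intervals end to end, starting at $t=0$ and going $j$ times around the orbit. They have distinct starting points in $[0,jT)$, and the incomplete last interval contributes $O(1)$. The sum of $w_s^2$ over one turn is at most $4$. Summing, dividing by $j$ and letting $j\to\infty$ gives
$$|\langle u',au\rangle|\le48\varepsilon+C_\varepsilon\delta^2\langle\ell^3\rangle_{O_k}.$$
By (10), the last term tends to zero. Since $\varepsilon$ was arbitrary, the lemma follows. ∎

## 5 Statistics of zeros and velocities

### 5.1 The Gaussian limit

We now prove Theorem 1. Let $\lambda$ be regular and $\lambda_k\to\lambda$. Put $\psi=\psi_k(\lambda_k)$ and $V=e^{-i\omega(\lambda_k)}U_{\lambda_k}$. The eigenvalue equation and its derivative are
$$\psi_{t+1}=V\psi_t,\qquad\dot\psi_{t+1}-V\dot\psi_t=iV(G-\dot\omega)\psi_t,\qquad\dot\omega=\langle\psi,G\psi\rangle .\tag{11}$$
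The first equation gives $\|\psi_t\|=T^{-1/2}$ and shows that $\psi$ satisfies (8) with $\delta=0$. The second shows that $\dot\psi/\sigma$ satisfies (8) with $\delta=2\|G\|/\sigma$.

To see that $\sigma\to\infty$, differentiate $U_\lambda^h\psi=e^{ih\omega}\psi$ at $\lambda_k$, using (7):
$$i\big(G_h(\lambda_k)-h\dot\omega\big)\psi=V^{-h}\dot\psi-\dot\psi .$$
For fixed $h$, Lemma 4 applied to $u=u'=\psi$ gives $\dot\omega\to\tau(G)$ and
$$2\liminf_{k\to\infty}\sigma\ge\|G_h(\lambda)-h\tau(G)\|_2 .$$
Suppose the right side were bounded in $h$. A weak limit $B$ of the Cesàro means of $G_h-h\tau(G)$ would then satisfy $B-\alpha(B)=G-\tau(G)$, by (R1) and the mean ergodic theorem. This contradicts (R2), so $\sigma\to\infty$.

Since $|\dot\omega|\le\|G\|$, the eigenphases at the parameters $\lambda_{i,k}$ differ by $o(1)$. Lemma 4 therefore applies to every pair $u^i,u^j$ in the theorem.

Fix $\eta$ and put $\phi^z=e^{|z|^2/2}W(\eta)W(x)\gamma$, so that $\langle\phi^z,\phi^w\rangle=e^{z\bar w}$. By (5),
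$$f_u(z)=\sqrt M\sum_t\langle\phi^z,u_t\rangle\,e(-\xi\wedge y_t).\tag{12}$$
The field $a(y)=M|\phi^w_y\rangle\langle\phi^z_y|$ belongs to ${\cal A}$ and has $\tau(a)=e^{z\bar w}$. The $y_t$ are distinct, so Lemma 4 gives
$${\mathbb E}_\xi\,f_{u^i}(z)\overline{f_{u^j}(w)}=\langle u^j,au^i\rangle\longrightarrow\Gamma_{ij}e^{z\bar w}.$$
The coefficients in (12) tend to zero uniformly in $t$, by the first claim of Lemma 4. Lemma 2 thus applies to every finite linear combination of the values $f_{u^i}(z)$. This proves convergence of the finite-dimensional distributions.

The Bloch components of the translates of $\gamma$ are uniformly bounded, so
$${\mathbb E}_\xi|f_u(z)|^2\le Ce^{|z|^2}\tag{13}$$
for every unit vector $u\in{\cal H}_{O_k}$. By Montel's theorem, this gives tightness in the space of entire functions. The limit does not depend on $\eta$, and averaging over $\eta$ proves Theorem 1. ∎

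### 5.2 Correlation functions

The zeros of the GEF are almost surely simple [22]. By Theorem 1 and Hurwitz's theorem, the sum in Theorem 2 converges in law to the same sum for two independent GEFs. The expectation of the latter is given by the Kac–Rice formula, whose evaluation is (2); see [3].

To pass to expectations we must exclude rare large clusters of zeros. Theorem 2 follows from the next lemma, which makes the sums bounded in $L^2$.

**Lemma 5.** *Let $\nu$ be the number of zeros of $f_{\psi_k(\lambda)}$ in a fixed disc. Then $\limsup_k{\mathbb E}\,\nu^d<\infty$ for every $d$.*

*Proof.* Fix $\eta$ and put
$$J(z)=|f_\psi(z)|e^{-|z|^2/2},\qquad S(\xi)=f_\psi(0)=\sum_tc_te(-\xi\wedge y_t).$$
We have $|c_t|\le CT^{-1/2}$, and also $J\le C\sqrt T$ everywhere. By Lemma 4, $\sum|c_t|^2\ge1/2$ for large $k$. This holds uniformly in $\eta$, because the fields $a$ used in section 5.1 depend on $\eta$ continuously in norm.

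At the point $z$ corresponding to $x=m\in{\mathbb Z}^2$, we have $J(z)=|S(\xi+m)|$. Jensen's formula, applied to the Bargmann function recentred at $w$, gives
$$\#\{\text{zeros in }D(w,\rho)\}\,\log2\le2\rho^2+\log\frac{\sup_{D(w,2\rho)}J}{J(w)} .\tag{14}$$
So we need a nearby lattice point at which $S$ is not too small.

*A deterministic bound.* Let $\zeta_1,\dots,\zeta_T$ have modulus one, and let $0\le j<L$. Newton's interpolation formula shows that the remainder of $\zeta^j$ modulo $\prod_t(\zeta-\zeta_t)$ has coefficients whose moduli sum to at most
$$\sum_{i<T}\binom ji2^i\le(2L)^T .$$
Apply this in each coordinate of $\xi$. It gives
$$\max_{0\le m_1,m_2<T}|S(\xi+m)|\ge(2L)^{-2T}\max|S|\ge e^{-CT^2},$$
since $\max|S|^2\ge\sum|c_t|^2\ge1/2$ and $\log L=O(T)$. By (14) with $\rho=CT$, we always have $\nu\le CT^2$.

*A tail bound.* For an integer $R\le T^{1/8}$ put
$$Q=R^{-2}\sum_{0\le m_1,m_2<R}|S(\xi+m)|^2,\qquad D_{ts}=R^{-2}\sum_{0\le m_1,m_2<R}e(-m\wedge(y_t-y_s)).$$
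Then
$$Q-\sum_t|c_t|^2=\sum_{t\ne s}c_t\bar c_sD_{ts}\,e(-\xi\wedge(y_t-y_s)).$$
Lemma 1(b) gives $T^{-1}\sum_s|D_{ts}|^2\le R^{-2}+T^{-1/4}\le2R^{-2}$. Hence
$$\sum_s|D_{ts}|\le2T/R\quad\text{for every }t.\tag{15}$$

The $2q$-th moment of $Q-\sum|c_t|^2$ is at most $C_qT^{-2q}\sum\prod_{i\le2q}|D_{t_is_i}|$. The sum runs over the relations $\sum_i(y_{t_i}-y_{s_i})=0$ with $t_i\ne s_i$, and these are local. Fix the blocks, say $b\le2q$ of them, and the time differences inside each block.

Form a graph whose vertices are the blocks and whose $i$-th edge joins the blocks containing $t_i$ and $s_i$. A component with only one edge would be a block of two terms with $t_i=s_i$, which is excluded. So the graph has $c\le q$ components.

Sum over the positions of the blocks along a spanning forest. Use (15) on the edges of the forest and $|D_{ts}|\le1$ on the others. The result is at most $T^b(2/R)^{b-c}$. Since $T\ge R$,
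$${\mathbb E}_\xi\Big(Q-\sum|c_t|^2\Big)^{2q}\le C_q\max_{b,c}T^{b-2q}R^{c-b}\le C_qR^{-q}.$$
Thus, outside an event of probability $C_qR^{-q}$, we have $Q\ge1/4$. There is then a point $w$ with $|w|\le CR$ and $J(w)\ge1/2$.

By (13) and the sub-mean-value inequality, ${\mathbb E}\sup_{|z|\le C'R}J^2\le CR^2$ for any fixed $C'$. This supremum of $J$ therefore exceeds $e^{R^2}$ with probability at most $CR^2e^{-2R^2}$. Now (14) gives
$${\mathbb P}(\nu>CR^2)\le C_qR^{-q}\qquad(1\le R\le T^{1/8}),$$
where $C$ does not depend on $q$. Together with $\nu\le CT^2$, and with $q$ large compared with $d$, this bounds ${\mathbb E}\nu^d$. ∎

Finally, take $r=1$ and $\Phi(z,v)=\chi_0(z)\chi(v)$ with $\int\chi_0\,d^2z=\pi$. The point of observation is uniform on a torus of area $\pi N$. So the expectation in Theorem 2 equals the left side of (6), and its limit is the right side. This completes the proof of Theorem 2. ∎

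## 6 Conclusions

The Gaussian hypothesis behind Prosen's formulae holds for almost all individual eigenstates of perturbed cat maps on the covers $L_k$. It holds jointly for a state and its parametric derivative, at finitely many nearby parameter values. At a single parameter value, all correlation functions of zeros and velocities converge. The scale of the limiting velocity law is the norm $\sigma=\|\dot\psi\|$ of the derivative of the state.

The Gaussian limit has two sources. An eigenstate is a superposition of $T$ Bloch waves whose angles have only local additive relations, which gives a central limit theorem. Ergodicity of the Bloch dynamics then fixes the covariance to be $e^{z\bar w}$. Both steps use the hyperbolicity of $A$ on scales larger than one cell, so no smallness condition on the coupling is needed.

This mechanism also sets the limits of the result. The cover must grow, and we have no explicit bound for the size $k(M)$ needed as $\hbar\to0$. The theorems say nothing about the exceptional sectors, or about general covers, where the period of $A$ is much longer than $\log L$. Prosen's conjecture for a fixed nonlinear map on a fixed torus remains open.
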